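\documentclass{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\LL}{\mathfrak L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\hatF}{\widehat F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Squares, Nilradicals and Frobenius Maximal Parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hatF$ be a principal element of a Frobenius maximal parabolic $\LL\subseteq\sln$. Giaquinto, Irving, Lauve and Mastnak showed that the eigenvalue multiplicities of $\ad_{\hatF}$ are unimodal, both on $\LL$ and on $\gln$. We give a short elementary proof of both statements, with strict inequalities. The nilradical of $\LL$ is a rectangle of matrix entries, which the Euclidean algorithm cuts into squares. The $k$th square carries the spectrum of a smaller general linear algebra, shifted by $k$. Since the spectrum on the nilradical determines the other two, the theorem follows by induction on $n$.
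\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\LL$ be a finite-dimensional complex Lie algebra. A functional $F\in\LL^*$ is \emph{Frobenius} if its Kirillov form $B_F(x,y)=F([x,y])$ is non-degenerate, and $\LL$ is \emph{Frobenius} if it has such a functional. The \emph{principal element} of $F$ is the unique $\hatF\in\LL$ with $F([\hatF,y])=F(y)$ for every $y\in\LL$. Ooms \cite{Ooms} proved that the spectrum of $\ad_{\hatF}$ is symmetric about $\frac12$.

For biparabolic (seaweed) subalgebras of $\sln$, the work of Dergachev and Kirillov \cite{DK} and of Gerstenhaber and Giaquinto \cite{GG} allows one to read this spectrum from a graph, the meander. The eigenvalues are integers, and they fill an interval \cite{CHM}. Duflo asked in 2009 whether their multiplicities are unimodal; see \cite[Section~1]{GILM}. Mayers and Russoniello \cite{MR} confirmed this for several families, and Coll \cite{Coll2} has shown that it can fail, even for parabolics.

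For maximal parabolics the answer is yes. Up to conjugacy these are the algebras $\fp(a,b)$ of traceless block upper-triangular matrices with diagonal blocks of sizes $a$ and $b$, where $a+b=n$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\LL=\fp(a,b)$ be Frobenius, let $\hatF$ be any principal element, and let $m$ be the sum of the partial quotients of the continued fraction of $a/b$. The eigenvalues of $\ad_{\hatF}$ on $\gln$ are integers. Their multiplicities $d_\lambda$ on $\LL$ and $\delta_\lambda$ on $\gln$ vanish for $\lambda>m$ and satisfy
\begin{enumerate}
\item $d_\lambda=d_{1-\lambda}$ and $d_1>d_2>\cdots>d_m>0$;
\item $\delta_\lambda=\delta_{-\lambda}$ and $\delta_0>\delta_1>\cdots>\delta_m>0$.
\end{enumerate}
In particular, the multiplicities are unimodal about $\frac12$ on $\LL$ and unimodal about $0$ on $\gln$.
\end{theorem}

The last sentence is the main theorem of Giaquinto, Irving, Lauve and Mastnak \cite[Theorem~1.1]{GILM}. Their proof combines the unimodality theorem for fence posets of Kantarc{\i} O\u{g}uz and Ravichandran \cite{KOR}, the good gradings of Elashvili and Kac \cite{EK}, and an algorithm for filling pyramids. Coll \cite{Coll1} gave a second proof for $\LL$ and obtained the strict inequalities in (1). He does not use fence posets. Instead he runs a simultaneous induction on four truncated difference polynomials, and he does not treat $\gln$. We have not found the strict form of (2) in the literature.

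Our proof passes through the nilradical $\fn$ of $\LL$. By Ooms's symmetry, the differences $d_\lambda-d_{\lambda+1}$ and $\delta_\lambda-\delta_{\lambda+1}$ compare a multiplicity on $\fn$ to the right of $0$ with one to the left (Lemma~\ref{lem:differences}). By Panyushev reduction \cite{Pan}, the spectrum on $\fn$ is a union of smaller general linear spectra, each shifted to the right (Proposition~\ref{prop:squares}). Hence part (2) for smaller $n$ gives both parts for $n$.

Several ingredients have appeared before. The recursion for ranks in Lemma~\ref{lem:reduction} is in \cite[Section~3]{GILM} and \cite[Section~2]{Coll1}. Mayers and Russoniello \cite[Section~3]{MR} had earlier compared the blocks of $\LL$ with those of a reduced algebra, and saw that the larger diagonal block carries a smaller general linear spectrum. Identity \eqref{eq:d} and a truncated form of the recursion \eqref{eq:recursion} occur in \cite[Section~5]{Coll1}. What we add is to solve the recursion for $\fn$ as a sum of shifted squares and to take part (2) as the inductive hypothesis. All of these ingredients are proved below, and the only result we quote is the classical Theorem~\ref{thm:DK}.

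Section~\ref{sec:meanders} recalls meanders and relates the three spectra. Section~\ref{sec:reduction} decomposes the nilradical, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:remarks} records closed formulas and the limits of the method.

\section{Frobenius Maximal Parabolics and Meanders}
\label{sec:meanders}

\subsection{Meanders and principal elements}

The \emph{meander} $M_{a,b}$ is the directed graph on $\{1,\dots,n\}$ with an arc $i\to j$ whenever
\[
i<j\ \text{ and }\ i+j=n+1,
\qquad\text{or}\qquad
i>j\ \text{ and }\ i+j\in\{a+1,\ n+a+1\}.
\]
We write $\be_{i,j}$ for the matrix units and $\be_{i,j}^*$ for the dual basis.

\begin{theorem}[Elashvili \cite{Ela}, Dergachev--Kirillov \cite{DK}; see also {\cite[Section~2]{MR}}]
\label{thm:DK}
The algebra $\fp(a,b)$ is Frobenius exactly when $\gcd(a,b)=1$. In that case the undirected graph underlying $M_{a,b}$ is a single path, and $\sum_{i\to j}\be_{i,j}^*$ is a Frobenius functional.
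\end{theorem}

From now on $a$ and $b$ are coprime and $\LL=\fp(a,b)$. A Frobenius functional has a Zariski-open orbit under the parabolic subgroup of $SL_n$ with Lie algebra $\LL$, and two open orbits must meet. So all principal elements are conjugate under this subgroup, and we may take $F=\sum_{i\to j}\be_{i,j}^*$.

A \emph{rank function} on $M_{a,b}$ is a map $r\colon\{1,\dots,n\}\to\ZZ$ with $r(i)=r(j)+1$ for every arc $i\to j$. Since the meander is a path, $r$ exists and is unique up to an additive constant. The traceless part $h$ of $\diag(r(1),\dots,r(n))$ satisfies
\[
[h,\be_{i,j}]=\bigl(r(i)-r(j)\bigr)\,\be_{i,j}.
\]
The eigenvalue is $1$ whenever $F(\be_{i,j})\ne0$. Thus $F([h,y])=F(y)$ for all $y$, and $h=\hatF$, as in \cite{GG}. In particular the eigenvalues on $\gln$ are integers, and transposition gives $\delta_\lambda=\delta_{-\lambda}$.

If $x,y\in\LL$ have eigenvalues $\lambda$ and $\mu$, then $B_F(x,y)=F([\hatF,[x,y]])=(\lambda+\mu)B_F(x,y)$. The non-degenerate form $B_F$ therefore pairs the eigenspaces for $\lambda$ and $1-\lambda$. This is Ooms's symmetry $d_\lambda=d_{1-\lambda}$.

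\subsection{The spectrum on the nilradical}

The nilradical $\fn$ is spanned by the $\be_{i,j}$ with $i\le a<j$. Let $\nu_\lambda$ be the multiplicity of $\lambda$ on $\fn$. Put $\epsilon_0=1$, and $\epsilon_\lambda=0$ for $\lambda\neq0$.

\begin{lemma}\label{lem:differences}
For every integer $\lambda\ge0$,
\begin{align}
d_\lambda-d_{\lambda+1}&=\nu_\lambda-\nu_{-\lambda},\label{eq:d}\\
\delta_\lambda-\delta_{\lambda+1}&=\nu_\lambda-\nu_{-\lambda-1}+\epsilon_\lambda.\label{eq:delta}
\end{align}
\end{lemma}

\begin{proof}
The algebra $\gln$ is the direct sum of the scalars, $\LL$, and the transpose of $\fn$. Hence
\begin{equation}\label{eq:split}
\delta_\lambda=\epsilon_\lambda+d_\lambda+\nu_{-\lambda}\qquad(\lambda\in\ZZ).
\end{equation}
Replacing $\lambda$ by $-\lambda$ and using the two symmetries gives $\delta_\lambda=\epsilon_\lambda+d_{\lambda+1}+\nu_\lambda$. Subtract \eqref{eq:split} at $\lambda$ to get \eqref{eq:d}, or subtract \eqref{eq:split} at $\lambda+1$ to get \eqref{eq:delta}.
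\end{proof}

\section{Panyushev Reduction and Squares}
\label{sec:reduction}

\subsection{One step of the reduction}

For a Laurent polynomial $f$ write $f^*(t)=f(t^{-1})$. Put $R=\sum_{i\le a}t^{r(i)}$ and $S=\sum_{i>a}t^{r(i)}$, and define
\[
X=RR^*,\qquad Y=SS^*,\qquad N=RS^*,\qquad G=(R+S)(R+S)^*.
\]
These four polynomials depend only on $(a,b)$. They count the eigenvalues on the two diagonal blocks, on $\fn$, and on $\gln$. Thus $N=\sum\nu_\lambda t^\lambda$ and $G=\sum\delta_\lambda t^\lambda$, and $G$ has degree $\max r-\min r$. We write $G_{a,b}$ when the pair needs to be named.

\begin{lemma}\label{lem:reduction}
Exchanging $a$ and $b$ exchanges $X$ and $Y$ and fixes $N$ and $G$. If $a<b$, and primes refer to the pair $(a,b-a)$, then $\deg G\le\deg G'+1$ and
\begin{equation}\label{eq:recursion}
X=X',\qquad Y=G',\qquad N=t\,(X'+N').
\end{equation}
\end{lemma}

\begin{proof}
Write $\bar\imath=n+1-i$. By definition, $i\to j$ is an arc of $M_{a,b}$ exactly when $\bar\jmath\to\bar\imath$ is an arc of $M_{b,a}$. So $i\mapsto-r(\bar\imath)$ is a rank function on $M_{b,a}$. It replaces $(R,S)$ by $(S^*,R^*)$, which proves the first claim.

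Now let $a<b$ and put $r'(i)=r(\bar\imath)$ for $1\le i\le b$. The arcs $i\to\bar\imath$ show that $r=r'+1$ on $\{1,\dots,a\}$. We check that $r'(i)=r'(j)+1$ for each arc $i\to j$ of $M_{a,b-a}$.
\begin{itemize}
\item If $i<j$ and $i+j=b+1$, then $\bar\imath>\bar\jmath$ and $\bar\imath+\bar\jmath=n+a+1$, so $\bar\imath\to\bar\jmath$ is an arc of $M_{a,b}$.
\item If $i>j$ and $i+j=n+1$, then $\bar\imath<\bar\jmath$ and $\bar\imath+\bar\jmath=n+1$, so $\bar\imath\to\bar\jmath$ is an arc of $M_{a,b}$.
\item If $i>j$ and $i+j=a+1$, then $i\to j$ is an arc of $M_{a,b}$, and $r'=r-1$ at both ends.
\end{itemize}
Thus $r'$ is a rank function on $M_{a,b-a}$, and with this choice $R=tR'$ and $S=R'+S'$. Multiplying out gives \eqref{eq:recursion}. Every value of $r$ is a value of $r'$ or of $r'+1$, which gives the bound on the degree.
\end{proof}

\subsection{Cutting the nilradical into squares}

The number $m=m(a,b)$ in Theorem~\ref{thm:main} is determined by
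\[
m(1,1)=1,\qquad m(a,b)=m(b,a),\qquad m(a,b)=m(a,b-a)+1\quad(a<b).
\]
It counts the pieces obtained from an $a\times b$ rectangle by repeatedly cutting a largest square off one end. Let $\cG_n$ consist of the constant $1$ and the polynomials $G_{p,q}$, for coprime positive $p,q$ with $p+q<n$.

\begin{proposition}\label{prop:squares}
We have $X,Y\in\cG_n$ and $\deg G\le m$, and there are $U_1,\dots,U_m\in\cG_n$ with
\[
N=tU_1+t^2U_2+\cdots+t^mU_m.
\]
\end{proposition}

\begin{proof}
For $(a,b)=(1,1)$ we have $X=Y=1$, $N=t$ and $G=t^{-1}+2+t$. For any other pair we use induction on $n$, and by Lemma~\ref{lem:reduction} we may assume $a<b$. That lemma gives $X=X'\in\cG_n$, $Y=G_{a,b-a}\in\cG_n$ and $\deg G\le(m-1)+1$. It also gives
\[
N=tX'+tN'=tX'+t^2U'_1+\cdots+t^mU'_{m-1}.\qedhere
\]
\end{proof}

\begin{example}
For $(a,b)=(3,5)$ a rank function is $(3,2,4,1,0,3,1,2)$. The eigenvalues $r(i)-r(j)$ on the $3\times5$ block $\fn$ are
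\[
\begin{array}{|cc|ccc|}
\hline
2&3&0&2&1\\
1&2&-1&1&0\\
\cline{1-2}
\multicolumn{1}{|c|}{3}&4&1&3&2\\
\hline
\end{array}\ .
\]
The entries in the four squares are symmetric about $1$, $2$, $3$ and $4$, and
\[
N=t\,(t^{-2}+2t^{-1}+3+2t+t^2)+t^2\,(t^{-1}+2+t)+t^3+t^4.
\]
Lemma~\ref{lem:differences} now gives $(d_1,\dots,d_4)=(11,8,4,1)$ and $(\delta_0,\dots,\delta_4)=(14,12,8,4,1)$.
\end{example}

\section{Proof of Main Result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrality and both symmetries were shown in Section~\ref{sec:meanders}. Since $\deg G\le m$, we have $d_\lambda=\delta_\lambda=0$ for $\lambda>m$. We prove the inequalities by induction on $n$.

Let $u_k(i)$ be the coefficient of $t^i$ in the polynomial $U_k$ of Proposition~\ref{prop:squares}. Then
\[
u_k(-i)=u_k(i)\qquad\text{and}\qquad u_k(0)>u_k(1)\ge u_k(2)\ge\cdots.
\]
This is clear if $U_k=1$, which is the only possibility when $n=2$. Otherwise it is part (2) for a smaller value of $n$.

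We have $\nu_\lambda=\sum_k u_k(|\lambda-k|)$ for every integer $\lambda$. For $\lambda\ge0$, Lemma~\ref{lem:differences} therefore reads
\begin{align*}
d_\lambda-d_{\lambda+1}&=\sum_{k=1}^m\bigl(u_k(|\lambda-k|)-u_k(\lambda+k)\bigr),\\
\delta_\lambda-\delta_{\lambda+1}&=\sum_{k=1}^m\bigl(u_k(|\lambda-k|)-u_k(\lambda+k+1)\bigr)+\epsilon_\lambda.
\end{align*}
Every summand is non-negative, because $|\lambda-k|\le\lambda+k$. For $1\le\lambda\le m$, the summand with $k=\lambda$ is positive in both sums. Finally, $\epsilon_0=1$ gives $\delta_0>\delta_1$.
\end{proof}

\section{Further Remarks}
\label{sec:remarks}

\emph{On closed formulas.} Put $D=\sum d_\lambda t^\lambda$. Equation \eqref{eq:split} says that $G=1+D+N^*$, and the symmetries $G^*=G$ and $D^*=t^{-1}D$ give $(1-t^{-1})D=N-N^*$. Proposition~\ref{prop:squares} then yields
\[
D=\sum_{k=1}^m\bigl(t^{1-k}+\cdots+t^{k}\bigr)U_k,
\qquad
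G=1+\sum_{k=1}^m\bigl(t^{-k}+\cdots+t^{k}\bigr)U_k.
\]
Coll \cite[Theorem~C]{Coll2} points out that unimodality on $\LL$ holds exactly when $t^{-1/2}D$ is the character of an $SL_2$-module. The two formulas build such a module recursively, by direct sums and tensor products with irreducibles.

\emph{On finer properties.} The argument concerns differences of ranks only. It does not reprove the unimodality of the rank polynomial $R+S$, nor does it produce the good element of $\LL$ constructed in \cite{GILM}. It also leaves open the log-concavity conjecture discussed in \cite{Coll1}.

\emph{Beyond maximal parabolics.} The proof of Lemma~\ref{lem:differences} applies to every Frobenius parabolic subalgebra of $\sln$. The counterexamples in \cite{Coll2} thus show that the spectrum on the nilradical is not, in general, a union of symmetric unimodal spectra shifted to the right.

\end{document}
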